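# Every local pattern of sums of two squares occurs with positive density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every admissible finite pattern of residue classes, to any modulus, is followed by a positive proportion of the runs of consecutive sums of two squares. This settles a conjecture of Kimmel and Kuperberg. The normalized gaps in the run may also be prescribed to any accuracy. The proof follows Freiberg's scheme for passing from "at least $m$ points" to "exactly $m$ points", with his sliding window replaced by a division that can delete any chosen point.

## 1. Introduction

Let $S=\{E_1<E_2<\cdots\}$ be the set of positive integers that are sums of two squares. By Landau's theorem, $N(x)=\#(S\cap[1,x])\asymp x/\sqrt{\log x}$. A class $a \bmod q$ is *admissible* if it contains an element of $S$. For a tuple $\mathbf a=(a_1,\dots,a_m)$ of admissible classes put
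$$N(x;q,\mathbf a)=\#\{n:\ E_n\le x,\ E_{n+i-1}\equiv a_i \ (\mathrm{mod}\ q)\text{ for }1\le i\le m\}.$$
Kimmel and Kuperberg [10, 11] stated the following expectation.

**Conjecture.** $N(x;q,\mathbf a)\gg N(x)$ for every $q$ and every admissible $\mathbf a$.

### Previous results

To my knowledge, the best previous results are the following three, all due to Kimmel and Kuperberg. They build on work of Hooley and McGrath [13].

* $N(x;q,\mathbf a)\to\infty$ when $m\le 3$ [10].
* $N(x;q,\mathbf a)\to\infty$ when $q$ is odd and $\mathbf a=(a,\dots,a,b,\dots,b)$ with $(ab,q)=1$ [10].
* The conjecture holds for these two-block patterns when $q$ is odd and squarefree [11].

They note in [10] that even infinitude is unknown for the other patterns of length at least four.

Much more is predicted. David, Devin, Nam and Schlitt [2] conjecture asymptotics for $N(x;q,\mathbf a)$ when $q\equiv1\pmod 4$ is prime. Poisson statistics for $S$ at the scale $\sqrt{\log x}$ are known under Hardy–Littlewood type hypotheses, by Freiberg, Kurlberg and Rosenzweig [4]; see also Heimrath [8].

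### New results

Both theorems are unconditional.

**Theorem 1.** Let $\lambda>0$ and $q,m\ge1$. Let $a_1,\dots,a_m$ be admissible classes modulo $q$, and let $I_1,\dots,I_m$ be pairwise disjoint nonempty open subintervals of $(0,\lambda)$. Then the positive integers $y$ with the following property have positive lower density: the interval $(y,\,y+\lambda\sqrt{\log y}\,]$ contains exactly $m$ elements $s_1,\dots,s_m$ of $S$, and
$$\frac{s_i-y}{\sqrt{\log y}}\in I_i,\qquad s_i\equiv a_i \pmod q\qquad(1\le i\le m).$$

**Theorem 2.** The conjecture is true. More precisely, let $\Gamma_1,\dots,\Gamma_{m-1}$ be nonempty open subintervals of $(0,\infty)$. For all large $x$, there are $\gg N(x)$ indices $n$ counted by $N(x;q,\mathbf a)$ that also satisfy
$$\frac{E_{n+i}-E_{n+i-1}}{\sqrt{\log E_n}}\in\Gamma_i\qquad(1\le i<m).$$
The implied constant depends on $q$, $\mathbf a$ and the $\Gamma_i$.

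Two further consequences are immediate.

1. Every point of $[0,\infty]^{d}$ is a limit point of the vectors of $d$ consecutive normalized gaps in $S$. For $d=1$ this is the analogue of Erdős's conjecture on normalized prime gaps (see [1]). Each of the $d!$ orderings of $d$ consecutive gaps occurs with positive lower density.
2. For every $\lambda>0$ and $m\ge0$, a positive proportion of the intervals $(y,y+\lambda\sqrt{\log y}\,]$ contain exactly $m$ elements of $S$. This is the order of magnitude predicted in [4]. For $m=0$, apply Theorem 1 with $\lambda+1$ and the single interval $(\lambda,\lambda+1)$.

The conjectured asymptotic formulae are not proved here.

### The method

Freiberg [3] produces short intervals with exactly $m$ primes in three steps. A sieve puts at least $m$ primes among prescribed positions. Small primes clear all other positions. The surplus primes are then discarded one at a time by sliding the window.

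Sliding can discard a point only at an end of the window. It cannot turn $(a,b,b,c)$ into $(a,b,c)$, which is the obstacle identified in [10].

We move the window multiplicatively instead. Each point receives a prime label $\ell\equiv 1\pmod{4q}$ and is made divisible by every label except its own. Dividing the window by $\ell$ deletes the point labelled $\ell$, wherever it lies. All other points stay in $S$ and keep their classes modulo $q$, and no new point appears. Choosing a multiplier after the sieve has acted is reminiscent of Heath-Brown [7].

The sieve step uses a second moment over bins, as in [1, 13], and a damped representation function, following Hooley [9]. As in [12, 13], it exploits the fact that the sieve has dimension $1/2$. The clearing step uses inclusion–exclusion in the spirit of Gallagher [6]. Unlike the Erdős–Rankin construction in [3], this retains positive density.

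## 2. Notation and quoted results

Let $\chi$ be the nonprincipal character modulo 4, and put $r(n)=\sum_{d\mid n}\chi(d)$. Then $n\in S$ if and only if $r(n)>0$. This holds if and only if $v_p(n)$ is even for every prime $p\equiv3\pmod 4$. We write $\tau$ for the divisor function and $\omega$ for the number of distinct prime factors.

Besides the prime number theorem and Mertens' theorem in fixed progressions, we use two results.

**Theorem A** (Tolev [14]). Let $\eta(a,g)$ be the number of solutions of $\alpha^2+\beta^2\equiv a\pmod g$. For $y\ge2$ and $g\le y^{3/5}$,
$$4\sum_{\substack{n\le y\\ n\equiv a\ (g)}}r(n)=\frac{\pi\,\eta(a,g)}{g^2}\,y+O\big((g^{1/2}+y^{1/3})(a,g)^{1/2}\tau(g)^4\log^4y\big).$$

**Theorem B** (the fundamental lemma [5, Lemma 6.8]). Let $\kappa\ge1$, $z\ge 2$ and $s\ge9\kappa+1$. Let $P$ be a product of distinct primes below $z$. There are weights $\xi_d^\pm$, supported on the divisors $d\le z^s$ of $P$, with $\xi_1^\pm=1$, $|\xi_d^\pm|\le1$ and
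$$\sum_{d\mid n}\xi_d^-\le \mathbf 1_{(n,P)=1}\le\sum_{d\mid n}\xi_d^+ .$$
Suppose that $g$ is multiplicative, $0\le g(p)<1$, and
$$\prod_{p\mid P,\ y\le p<y'}(1-g(p))^{-1}\le2\Big(\frac{\log y'}{\log y}\Big)^{\kappa}\qquad(2\le y<y').$$
Then, with an absolute implied constant,
$$\sum_d\xi_d^\pm g(d)=\big(1+O(e^{9\kappa-s})\big)\prod_{p\mid P}(1-g(p)).$$

In our applications $\kappa$ is fixed, $0\le g(p)\le\kappa/p+O_\kappa(p^{-2})$, and the least prime factor of $P$ tends to infinity. The hypothesis on $g$ then follows from Mertens' theorem.

Throughout, $x\to\infty$ with all other parameters fixed, and $H=\sqrt{\log x}$.

## 3. Deleting points by division

Sections 4–8 prove the following proposition. It is essential that $k$ depends only on $m$.

**Proposition 3.** For each $m\ge1$ there is $k\ge2$ with the following property. Let $\Lambda>0$. For $1\le i\le m$ and $1\le j\le k$, let $t_{ij}\in S$, and let the $J_{ij}$ be pairwise disjoint nonempty open subintervals of $(0,\Lambda)$. Let $Q$ be a positive integer divisible by every $4t_{ij}^2$. Define the cells
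$$\mathcal C_{ij}(n)=\{s\in\mathbb Z:\ (s-n)/H\in J_{ij},\ s\equiv t_{ij}\ (\mathrm{mod}\ Q)\}.$$
Then $\gg x$ integers $n\in(x,2x]$ satisfy all of the following:

* **(a)** every element of $S\cap(n,n+\Lambda H]$ lies in a cell;
* **(b)** each cell contains at most one element of $S$;
* **(c)** for each $i$, some cell $\mathcal C_{ij}(n)$ contains an element of $S$.

**Proof of Theorem 1.** Take $k=k(m)$. Choose $t_i\in S$ with $t_i\equiv a_i\pmod q$, and choose $c_i\in I_i$. Fix $\eta>0$ so small that $(1+\eta)^{mk}\le2$ and
$$[(1+\eta)^{-mk}(c_i-\eta),\ c_i+\eta]\subset I_i\qquad(1\le i\le m).\tag{1}$$
For a sufficiently large fixed $Y>\max t_i$, choose $mk$ distinct primes $\ell_{ij}\equiv1\pmod{4q}$ in $[Y,(1+\eta)Y]$. Put
$$A=\prod_{i,j}\ell_{ij},\qquad t_{ij}=\frac{t_iA}{\ell_{ij}},\qquad Q=4q(At_1\cdots t_m)^2,$$
$$D_0=Y^{m(k-1)},\qquad\Lambda=2\lambda D_0 .$$
Let $J_{i1},\dots,J_{ik}$ be disjoint nonempty open subintervals of $(D_0(c_i-\eta),D_0(c_i+\eta))$. These data satisfy the hypotheses of Proposition 3.

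Let $n$ satisfy (a)–(c). For each $i$ choose $j_i$ such that $\mathcal C_{ij_i}(n)$ contains an element $s_i'$ of $S$. Set
$$D=A\Big/\prod_{i=1}^m\ell_{ij_i},\qquad y=\lfloor n/D\rfloor .$$
Then $D_0\le D\le(1+\eta)^{mk}D_0$. Also $y\le x$ and $\log y\sim\log x$.

An element of $\mathcal C_{ij}(n)$ is divisible by every label other than $\ell_{ij}$, and is not divisible by $\ell_{ij}$. It is therefore divisible by $D$ if and only if $j=j_i$. By (a) and (b), the multiples of $D$ in $S\cap(n,n+\Lambda H]$ are exactly $s_1',\dots,s_m'$.

All prime factors of $D$ are $1\bmod 4$. Hence a positive integer $s$ lies in $S$ if and only if $Ds$ does. So $s_i=s_i'/D$ lies in $S$, and $s_i\equiv t_i\equiv a_i\pmod q$. By (1), for large $x$,
$$\frac{s_i-y}{\sqrt{\log y}}=\frac{s_i'-n}{DH}+o(1)\in I_i .$$

Conversely, let $s\in S\cap(y,y+\lambda\sqrt{\log y}\,]$. Then $s\ge y+1>n/D$ and $Ds\le n+\Lambda H$. Thus $Ds$ is one of the $s_i'$, and $y$ has the required property.

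There are $k^m$ possible values of $D$, so each $y$ arises from at most $2D_0k^m$ integers $n$. We obtain $\gg x$ suitable integers $y\le x$. ∎

**Proof of Theorem 2.** Choose $0<c_1<\dots<c_m<\lambda$ with $c_{i+1}-c_i\in\Gamma_i$. Choose disjoint open intervals $I_i\subset(0,\lambda)$ around $c_i$, so short that the closure of $I_{i+1}-I_i$ lies in $\Gamma_i$.

Theorem 1 gives $\gg x$ integers $y\in[\sqrt x,x/2]$, each yielding a run of the required kind with $E_n\in(y,y+\lambda H]$. A given run arises from $O(H)$ values of $y$. There are therefore $\gg x/H\asymp N(x)$ such runs. ∎

## 4. Fixing the small primes

In Sections 4–7, $k$ and the data of Proposition 3 are arbitrary but fixed. Put
$$w=(\log x)^{2/3},\qquad W=Q\prod_{p\le w,\ p\nmid Q}p^2=x^{o(1)}.$$
For large $x$ we have $w>\max(Q,\Lambda H)$. In particular, distinct integers in $[1,\Lambda H]$ are incongruent modulo every prime $p>w$.

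For $p\le w$ with $p\nmid Q$, put $e_p=p$ if $p\equiv3\pmod4$, and $e_p=p^2$ if $p\equiv1\pmod 4$. For a class $b\bmod W$ define two kinds of sets.

* $U(b)$ is the set of integers $1\le h\le\Lambda H$ such that $v_p(b+h)\ne1$ for all $p\le w$ with $p\nmid Q$ and $p\equiv3\pmod4$.
* $G_{ij}(b)$ is the set of integers $h\in HJ_{ij}$ such that $b+h\equiv t_{ij}\pmod Q$ and $e_p\nmid b+h$ for all $p\le w$ with $p\nmid Q$.

The $G_{ij}(b)$ are disjoint subsets of $U(b)$. Write $G(b)$ for their union. If $n\equiv b\pmod W$, $1\le h\le\Lambda H$ and $n+h\in S$, then $h\in U(b)$.

**Lemma 4.** There is a constant $C$, depending only on the data, such that at least half of the classes $b\bmod W$ satisfy
$$|U(b)|\le\frac{CH}{\sqrt{\log w}},\qquad |G_{ij}(b)|\ge\frac{H}{C\sqrt{\log w}}\quad\text{for all }i,j.$$

We call these classes *good*.

*Proof.* Choose $b$ uniformly at random. By Mertens' theorem $\mathbb E|U(b)|\ll H/\sqrt{\log w}$. So for large $C$ the first inequality fails with probability at most $1/4$.

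Now condition on $b\bmod Q$. The integers $h\in HJ_{ij}$ with $b+h\equiv t_{ij}\pmod Q$ form a progression with difference $Q$ and $N_0\asymp H$ terms. Each lies in $G_{ij}(b)$ with probability
$$\alpha=\prod(1-1/e_p)\asymp(\log w)^{-1/2}.$$
Here and below the products are over $p\le w$ with $p\nmid Q$. Two distinct terms $h,h'$ both lie in $G_{ij}(b)$ with probability
$$\prod\Big(1-\frac2{e_p}\Big)\Big(1+\frac{\mathbf 1_{e_p\mid h-h'}}{e_p-2}\Big).$$
If $(d,Q)=1$, at most $N_0^2/d$ ordered pairs of distinct terms have $d\mid h-h'$. Expanding the product, the sum of these probabilities is at most
$$N_0^2\prod\Big(1-\frac2{e_p}\Big)\Big(1+\frac1{e_p(e_p-2)}\Big)=N_0^2\alpha^2 .$$
So $|G_{ij}(b)|$ has mean $N_0\alpha\to\infty$ and variance at most $N_0\alpha$. By Chebyshev's inequality it exceeds $N_0\alpha/2$ with probability $1-o(1)$. ∎

Fix a good $b$. For a function $F$ write
$$\langle F\rangle=\frac Wx\sum_{\substack{x<n\le2x\\ n\equiv b\ (W)}}F(n).$$

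For $h\in G_{ij}(b)$ let $u_h=(b+h,W)$. This is $t_{ij}$ times a product of distinct primes $p\equiv1\pmod 4$ not dividing $Q$. Hence $u_h\in S$. Since $4t_{ij}^2\mid Q$, the number $W/u_h$ is divisible by 4 and by every prime up to $w$.

For $n\equiv b\pmod W$ put
$$n_h=(n+h)/u_h,\qquad f_h(n)=r(n_h).$$
Then $n_h$ is coprime to $W/u_h$, and hence to $W$. Also $n_h\equiv1\pmod4$, because $(n+h)/t_{ij}\equiv1\pmod 4$. Finally, $f_h(n)>0$ if and only if $n+h\in S$.

## 5. One-point and two-point sums

For an odd prime $p$ and $0\ne t\in\mathbb Z_p$ put
$$\varphi_p(t)=\Big(1-\frac{\chi(p)}p\Big)\sum_{0\le j\le v_p(t)}\chi(p)^j .$$
This is the density of $\alpha^2+\beta^2$ for Haar-random $\alpha,\beta\in\mathbb Z_p$. Thus
$$\int_{\mathbb Z_p}\varphi_p=1,\qquad \frac{\eta(a,p^e)}{p^{2e}}=\int_{a+p^e\mathbb Z_p}\varphi_p.$$
At the prime 2 we have $\eta(a,2^e)=2^{e+1}$ for $e\ge2$ and $a\equiv1\pmod 4$.

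Let $T\subset G(b)$ have $\nu\le2$ elements, and put $f_T=\prod_{h\in T}f_h$. For $p>w$ define
$$\sigma_p(c)=\int_{c+p\mathbb Z_p}\prod_{h\in T}\varphi_p(t+h)\,dt,\qquad\sigma_p=\sum_{c\bmod p}\sigma_p(c),\qquad\mu_p(c)=\frac{\sigma_p(c)}{\sigma_p}.$$
On units $\varphi_p=1-\chi(p)/p$, so
$$\int_{p\mathbb Z_p}\varphi_p=\frac{1+\chi(p)}p-\frac{\chi(p)}{p^2}.$$
The elements of $T$ are distinct modulo $p$. It follows that $\sigma_p=1+O(p^{-2})$ and
$$\mu_p(c)=\begin{cases}(1+\chi(p))/p+O(p^{-2})&\text{if }p\mid c+h\text{ for some }h\in T,\\ 1/p+O(p^{-2})&\text{otherwise.}\end{cases}\tag2$$
Since $L(1,\chi)=\pi/4$, we may put
$$K=\frac\pi2\prod_{p\le w}\Big(1-\frac{\chi(p)}p\Big)=2\prod_{p>w}\Big(1-\frac{\chi(p)}p\Big)^{-1},$$
$$K_T=K^\nu\prod_{p>w}\sigma_p=2^\nu+o(1).$$

**Lemma 5.** Uniformly in $b$, $T$, $c$ and squarefree $d\le x^{1/100}$ coprime to $W$,
$$\langle f_T\,\mathbf 1_{n\equiv c\ (d)}\rangle=K_T\prod_{p\mid d}\mu_p(c)+O(x^{-1/10}).$$

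*Proof.* The case $\nu=0$ is trivial.

Let $I\subset(x,2x]$ be an interval, and let $d'\le x^{0.55}$ be coprime to $W$. The conditions $n\equiv b\pmod W$ and $n\equiv c'\pmod{d'}$ are equivalent to $n_h$ lying in one class modulo $d'W/u_h$. The greatest common divisor of this class and its modulus is $(c'+h,d')$. Theorem A, applied to $n_h$, gives
$$\sum_{\substack{n\in I,\ n\equiv b\ (W)\\ n\equiv c'\ (d')}}f_h(n)=\frac{K|I|}W\prod_{p^e\parallel d'}\int_{c'+p^e\mathbb Z_p}\varphi_p(t+h)\,dt+O\big((c'+h,d')^{1/2}x^{1/3+o(1)}\big).\tag3$$
This proves the case $\nu=1$.

Now let $T=\{h,h'\}$. Since $n_{h'}\equiv1\pmod 4$, pairing complementary divisors gives
$$f_{h'}(n)=2\sum_{e\mid n_{h'},\ e<\sqrt{n_{h'}}}\chi(e)+O(\mathbf 1_{n_{h'}\text{ is a square}}).$$
The squares contribute $O(x^{-1/2+o(1)})$ to the average.

The condition $e\mid n_{h'}$ means that $(e,W)=1$ and $e\mid n+h'$. The condition $e<\sqrt{n_{h'}}$ restricts $n$ to a subinterval of $(x,2x]$, of length $x\psi(e)$ say. The function $\psi$ is nonincreasing, equals 1 for $e\le x^{2/5}$, and vanishes for $e>2\sqrt x$.

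For each $e$ for which the congruences are compatible, apply (3) with $d'=[d,e]$. No prime factor of $e$ divides $n+h$, so the greatest common divisor in (3) is at most $d$. Summing the errors over $e\le2\sqrt x$ gives
$$\langle f_T\mathbf 1_{n\equiv c\ (d)}\rangle=2K\sum_e\chi(e)\beta(e)\psi(e)+O(x^{-1/6+1/200+o(1)}).\tag4$$
Here $\beta(e)=\prod_p\beta_p(v_p(e))$. For $p\le w$ we have $\beta_p(j)=\mathbf 1_{j=0}$. For $p>w$,
$$\beta_p(j)=\int_{\mathbb Z_p}\varphi_p(t+h)\,\mathbf 1_{p^{v_p(d)}\mid t-c}\,\mathbf 1_{p^j\mid t+h'}\,dt .$$

We have $0\le\beta_p(0)\le1$. For $j\ge1$, the number $p^j\beta_p(j)$ is independent of $j$ and equals $0$ or $1-\chi(p)/p$. If $p\nmid dW$, it takes the second value and $\beta_p(0)=1$. Put
$$\alpha_p(0)=\beta_p(0),\qquad\alpha_p(1)=p\beta_p(1)-\beta_p(0),\qquad\alpha_p(j)=0\quad(j\ge2),$$
and $\alpha(g)=\prod_p\alpha_p(v_p(g))$. Then $e\beta(e)=\sum_{g\mid e}\alpha(g)$. Moreover $|\alpha_p(1)|\le2$ always, and $|\alpha_p(1)|=1/p$ for $p\nmid dW$. Hence
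$$\sum_g|\alpha(g)|g^{-1/2}\ll3^{\omega(dW)}=x^{o(1)}.$$
For all $y>0$ we have $\sum_{e\le y}\chi(e)/e=L(1,\chi)+O(y^{-1/2})$. Therefore
$$\sum_{e\le y}\chi(e)\beta(e)=L(1,\chi)\sum_g\frac{\chi(g)\alpha(g)}g+O(y^{-1/2}x^{o(1)}).$$
By the definition of $\varphi_p(t+h')$, the main term equals
$$\prod_p\sum_{j\ge0}\chi(p)^j\beta_p(j)=\frac K2\prod_{p\mid d}\sigma_p(c)\prod_{p\nmid dW}\sigma_p .$$
The sum in (4) is a convex combination of these partial sums with $y\gg x^{2/5}$. It therefore has the same main term, with error $O(x^{-1/5+o(1)})$. The lemma follows. ∎

## 6. A weight supported on $S$

Let $\delta>0$ be small. From now on **the constants in $O(\delta)$ are absolute**, and $x$ is large enough for $o(1)$ terms to be absorbed in them.

Choose $\theta=\theta(\delta)\in(0,1/4000)$ with $e^{-1/(200\theta)}\le\delta$. Let $P_1$ be the product of the primes $p\equiv1\pmod 4$ with $w<p<x^\theta$. Put
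$$V_1=\prod_{p\mid P_1}\Big(1-\frac1p\Big)\sim\sqrt{\frac{\log w}{\theta\log x}},\qquad R=2^{2/\theta},$$
$$\gamma(n)=2^{-\omega((n,P_1))},\qquad\rho_h(n)=f_h(n)\gamma(n+h).$$
Let $\operatorname{sq}(n)$ be the product of the prime powers $p^e\parallel n$ with $p>w$ and $e\ge2$. The multiplicativity of $r$ gives
$$\rho_h(n)=0\ \text{ if }n+h\notin S,\qquad 1\le\rho_h(n)\le R\,\tau(\operatorname{sq}(n+h))\ \text{ if }n+h\in S.\tag5$$
Indeed, a prime of $P_1$ dividing $n+h$ exactly once contributes a factor 1, and $n+h$ has at most $2/\theta$ prime factors $p\ge x^\theta$.

Take the weights $\xi_e^\pm$ of Theorem B for $P=P_1$, $\kappa=2$, $z=x^\theta$ and $z^s=x^{1/200}$. Put
$$\gamma^\pm(n)=\sum_{e\mid n}\xi^\pm_e2^{-\omega(e)}.$$
Then $\gamma^-\le\gamma\le\gamma^+$. To see this, keep each prime factor of $(n,P_1)$ independently with probability $1/2$. Apply the sieve inequalities to the product of the primes kept, and take expectations.

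Write $\Pi_T(n)=\prod_{h\in T}(n+h)$ and $F_T^\pm=f_T\,\gamma^\pm(\Pi_T)$. No prime $p>w$ divides two factors of $\Pi_T$, so
$$F_T^-\le\prod_{h\in T}\rho_h\le F_T^+.\tag6$$

Let $d\le x^{1/200}$ be squarefree and coprime to $WP_1$. Expand $\gamma^\pm$ and apply Lemma 5 with modulus $de$. This gives
$$\langle F_T^\pm\mathbf 1_{n\equiv c\ (d)}\rangle=M_T^\pm\prod_{p\mid d}\mu_p(c)+O(x^{-0.095}),\qquad M_T^\pm=K_T\sum_e\xi_e^\pm g_T(e),\tag7$$
where $g_T$ is multiplicative and $g_T(p)=\frac12\sum_{h\in T}\mu_p(-h)$. By (2), $g_T(p)=\nu/p+O(p^{-2})$ for $p\mid P_1$. Theorem B now gives
$$M_T^\pm=(1+O(\delta))(2V_1)^\nu.\tag8$$

## 7. Clearing the window

Let $\varepsilon>0$ be small and fixed. Let $P_3$ be the product of the primes $p\equiv3\pmod4$ with $w<p<x^\varepsilon$. Put
$$V=\prod_{p\mid P_3}\Big(1-\frac1p\Big)\sim\sqrt{\frac{\log w}{\varepsilon\log x}},\qquad X=V|U(b)|.$$
Since $b$ is good, $X\le2C\varepsilon^{-1/2}$.

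For $B\subset G(b)$, let $\mathcal E(b,B)$ be the set of $n\in(x,2x]$ with $n\equiv b\pmod W$ and
$$\{h\in U(b):\ (n+h,P_3)=1\}=B .$$
Only $O(\varepsilon^{-1/2})$ positions are expected to survive sieving by $P_3$, whereas Theorem B can treat a number of positions of order $1/\varepsilon$ at once. This lets us prescribe the set of survivors exactly.

**Lemma 6.** Suppose that $\varepsilon$ is sufficiently small in terms of $C$ and $\delta$. Uniformly for good $b$, for $B\subset G(b)$ with $|B|\le\varepsilon^{-2/3}$, and for $T\subset B$ with $|T|=\nu\le2$,
$$\Big\langle\mathbf 1_{\mathcal E(b,B)}\prod_{h\in T}\rho_h\Big\rangle=(1+O(\delta))\,\big(2\sqrt{\varepsilon/\theta}\big)^\nu\,V^{|B|}e^{-X}.$$

*Proof.* Let $F$ be either $F_T^+$ or $F_T^+-F_T^-$. Correspondingly, let $M$ be $M_T^+$ or $M_T^+-M_T^-$. In both cases $F\ge0$, and the asymptotic in (7) holds for $F$ with the constant $M$.

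Put $\Delta=\lceil\varepsilon^{-2/3}\rceil$. Suppose $B\subset B'\subset U(b)$ and $|B'|\le2\Delta$. Apply the sieve inequalities of Theorem B to $\Pi_{B'}(n)$, with $P=P_3$, $\kappa=2\Delta$, $z=x^\varepsilon$ and $s=1/(200\varepsilon)$. Multiply by $F(n)$ and average. By (7) and (2), the density at $p\mid P_3$ is
$$g(p)=\sum_{h\in B'}\mu_p(-h)=\frac{|B'|-\nu}p+O_\varepsilon(p^{-2}).$$
The remainders total
$$O\Big(x^{-0.095}\sum_{d\le x^{1/200}}\kappa^{\omega(d)}\Big)=O(x^{-0.08}).$$
For small $\varepsilon$ we have $9\kappa-s\le-1/(300\varepsilon)$. Hence, for large $x$,
$$\langle F\,\mathbf 1_{(\Pi_{B'},P_3)=1}\rangle=MV^{|B'|-\nu}\big(1+O(e^{-1/(300\varepsilon)})\big)+O(x^{-0.08}),\tag9$$
where the first implied constant is absolute.

Let $\Sigma_j(n)$ count the sets $B'$ with $B\subset B'\subset U(b)$, $|B'\setminus B|=j$ and $(\Pi_{B'}(n),P_3)=1$. For the $n$ being averaged, the Bonferroni inequalities give
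$$\Big|\mathbf 1_{\mathcal E(b,B)}-\sum_{j<\Delta}(-1)^j\Sigma_j\Big|\le\Sigma_\Delta .$$
Since $V\to0$ and $X$ is bounded,
$$V^j\binom{|U(b)|-|B|}{j}=\frac{X^j}{j!}+o(1)\qquad(0\le j\le\Delta).$$
There are $(\log x)^{O_\varepsilon(1)}$ sets $B'$ in all. Multiply the Bonferroni inequality by $F$ and use (9). This gives
$$\langle F\mathbf 1_{\mathcal E(b,B)}\rangle=MV^{|B|-\nu}\Big(e^{-X}+O\Big(\frac{X^\Delta}{\Delta!}+e^{X-1/(300\varepsilon)}\Big)\Big)+O(x^{-0.07}).$$

Recall that $X\le2C\varepsilon^{-1/2}$ and $\Delta\ge\varepsilon^{-2/3}$. For small $\varepsilon$ we therefore have
$$\frac{X^\Delta}{\Delta!}\le\Big(\frac{eX}\Delta\Big)^\Delta\le e^{-\Delta}\le\delta e^{-X},\qquad e^{X-1/(300\varepsilon)}\le\delta e^{-X}.$$
The term $O(x^{-0.07})$ is negligible, since $V,V_1\ge1/\log x$.

By (8), the average for $F=F_T^+$ is
$$(1+O(\delta))(2V_1/V)^\nu V^{|B|}e^{-X}.$$
For $F=F_T^+-F_T^-$ it is $O(\delta)$ times this quantity. The lemma follows from (6) and $V_1/V\to\sqrt{\varepsilon/\theta}$. ∎

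## 8. Proof of Proposition 3

**Choice of parameters.** We choose them in the following order.

1. Take $\delta$ small in terms of $m$. This fixes $\theta$ and $R$.
2. Take $k\ge2$ with $Rk^{-1/3}\le\delta$. Thus $k$ depends only on $m$.
3. Let the data $\Lambda,t_{ij},J_{ij},Q$ be given. They fix $C$.
4. Take a large integer $L$, and define $\varepsilon$ by $2\sqrt{\varepsilon/\theta}=k^{-2/3}/L$.

As $L\to\infty$ we have $\varepsilon\to0$ and $\varepsilon^{-2/3}\asymp L^{4/3}$. We may therefore fix $L$ so that Lemma 6 applies and $mkL\le\varepsilon^{-2/3}$.

**A set of positive density.** Let $\mathcal E$ be the union of the sets $\mathcal E(b,B)$ over all good $b$ and all
$$B=\bigcup_{i,j}B_{ij},\qquad B_{ij}\subset G_{ij}(b),\quad|B_{ij}|=L.$$
The union is disjoint, because $n$ determines $b$ and $B$.

By Lemma 4, $V|G_{ij}(b)|\gg1$. So each good $b$ has $\gg V^{-mkL}$ choices of $B$. Lemma 6 with $T=\emptyset$ gives $|\mathcal E(b,B)|\gg V^{mkL}x/W$. Hence
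$$|\mathcal E|\gg x.\tag{10}$$
These constants may depend on all the fixed parameters.

Choose $n$ uniformly at random from $\mathcal E$. It suffices to show that (a)–(c) hold together with probability at least $1/2$. By Lemma 6, for distinct $h,h'\in B$,
$$\mathbb E(\rho_h\mid b,B)=(1+O(\delta))\frac{k^{-2/3}}L,\qquad\mathbb E(\rho_h\rho_{h'}\mid b,B)=(1+O(\delta))\frac{k^{-4/3}}{L^2}.\tag{11}$$

**Square factors.** Put
$$\Phi(n)=\sum_{1\le h\le\Lambda H}\tau(\operatorname{sq}(n+h))\,\mathbf 1_{\operatorname{sq}(n+h)>1}.$$
Summing over the possible values of $\operatorname{sq}(n+h)$ gives
$$\sum_{x<n\le2x}\Phi(n)\le3x\Lambda H\Big(\prod_{p>w}\Big(1+\sum_{e\ge2}\frac{e+1}{p^e}\Big)-1\Big)\ll\frac{xH}w=o(x).$$
By (10), $\mathbb E\,\Phi=o(1)$. In particular, $\Phi(n)=0$ with probability $1-o(1)$.

**Property (a).** Suppose that $\Phi(n)=0$, and that $n+h\in S$ with $1\le h\le\Lambda H$. Then $h\in U(b)$. A prime factor of $P_3$ dividing $n+h$ would divide it at least twice, contrary to $\Phi(n)=0$. So $h\in B$. Therefore
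$$S\cap(n,n+\Lambda H]\subset n+B\tag{12}$$
with probability $1-o(1)$. Since $n+B_{ij}\subset\mathcal C_{ij}(n)$, this implies (a).

**Property (b).** Suppose that (12) holds and (b) fails. Then some $B_{ij}$ contains distinct $h,h'$ with $n+h,\,n+h'\in S$. By (5), $\rho_h\rho_{h'}\ge1$. By (11), the probability of this event is at most
$$mkL^2\,(1+O(\delta))\frac{k^{-4/3}}{L^2}=O(mk^{-1/3})=O(m\delta).$$

**Property (c).** For each $i$ put
$$Z_i=\sum_{j=1}^k\sum_{h\in B_{ij}}\min(\rho_h,R).$$
By (5), the truncation at $R$ changes this sum by at most $R\,\Phi(n)$, which has expectation $o(1)$. The sum has $kL$ terms, so (11) gives
$$\mathbb EZ_i=(1+O(\delta))k^{1/3}.$$
Separating the diagonal terms and using $Rk^{-1/3}\le\delta$, we also get
$$\mathbb EZ_i^2\le(1+O(\delta))k^{2/3}+R\,\mathbb EZ_i=(1+O(\delta))k^{2/3}.$$
By Chebyshev's inequality, $\mathbb P(Z_i=0)=O(\delta)$. If $Z_i>0$, then by (5) some cell $\mathcal C_{ij}(n)$ contains an element of $S$. So (c) fails with probability $O(m\delta)$.

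The total failure probability is $O(m\delta)+o(1)$, with an absolute implied constant. This is less than $1/2$ when $\delta$ is small in terms of $m$. Together with (10), this proves Proposition 3, and hence Theorems 1 and 2. ∎

## References

1. W. D. Banks, T. Freiberg, J. Maynard, *On limit points of the sequence of normalized prime gaps*, Proc. Lond. Math. Soc. 113 (2016), 515–539.
2. C. David, L. Devin, J. Nam, J. Schlitt, *Lemke Oliver and Soundararajan bias for consecutive sums of two squares*, Math. Ann. 384 (2022).
3. T. Freiberg, *Short intervals with a given number of primes*, arXiv preprint, August 2015.
4. T. Freiberg, P. Kurlberg, L. Rosenzweig, *Poisson distribution for gaps between sums of two squares and level spacings for toral point scatterers*, arXiv:1701.01157.
5. J. Friedlander, H. Iwaniec, *Opera de Cribro*, AMS Colloquium Publications 57, 2010.
6. P. X. Gallagher, *On the distribution of primes in short intervals*, Mathematika 23 (1976).
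7. D. R. Heath-Brown, *The divisor function at consecutive integers*, Mathematika 31 (1984).
8. J. Heimrath, *Poisson statistics for values of binary quadratic forms in short intervals*, arXiv:2611.32160.
9. C. Hooley, *On the intervals between numbers that are sums of two squares*, Acta Math. 127 (1971).
10. N. Kimmel, V. Kuperberg, *Consecutive runs of sums of two squares*, arXiv:2306.12855.
11. N. Kimmel, V. Kuperberg, *Positive density for consecutive runs of sums of two squares*, arXiv:2406.04174.
12. J. Maynard, *Sums of two squares in short intervals*, in Analytic Number Theory, Springer, 2015, 253–273.
13. O. McGrath, *A variation of the prime k-tuples conjecture with applications to quantum limits*, arXiv:2008.11119.
14. D. I. Tolev, *On the remainder term in the circle problem in an arithmetic progression*, Proc. Steklov Inst. Math. 276 (2012); arXiv:1106.3474.
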